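\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\Hk}{\mathsf H}
\newcommand{\K}{\mathsf K}
\newcommand{\Cm}{\mathsf C}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof.} -- }
\newcommand{\epf}{$\quad\Box$\medskip}

\begin{document}
\title{Asymptotics of the discrete spectrum\\ in the singular Friedrichs model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider multiplication by $|x|^{2l}$ in $L_2(\R^d)$ perturbed by $\gamma$ times the cosine or sine transform. Yafaev determined when the negative spectrum of this operator is infinite. We show that in all these cases it consists, apart from finitely many eigenvalues, of finitely many sequences $-Cq^n(1+O(e^{-cn}))$, and we calculate $q$ and $C$. For general perturbations with kernels $v(xy)$ on the half-axis, we obtain the logarithmic asymptotics of the counting function. Under Yafaev's assumptions its remainder $o(|\ln E|)$ is best possible. Under slightly stronger assumptions the remainder is bounded for every $\gamma$, and for $\gamma$ outside a discrete set the $n$-th eigenvalue is found with an exponentially small relative error.
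\end{abstract}

\section{Introduction}

The singular Friedrichs model is the operator $H_\gamma=H_0+\gamma V$ in $L_2(\R_+)$, where $\gamma\in\R$, $l>0$ and
\[
(H_0f)(x)=x^{2l}f(x),\qquad (Vf)(x)=\int_0^\infty v(xy)f(y)\,dy .
\]
It arises by separation of variables from the perturbations of Fourier type introduced in \cite{BY}. Its essential spectrum is $[0,\infty)$. Yafaev \cite[Theorem 3.8]{Y} showed that the negative spectrum is governed by a regularized Mellin transform $\beta$ of $v$. If the set
\begin{equation}\label{Om}
\Omega=\{\lambda\in\R:\ |\gamma\beta(\lambda)|>1\}
\end{equation}
is empty, there are exactly $N_0$ negative eigenvalues, where $N_0$ is read off from the expansion of $v$ at zero and the sign of $\gamma$. Otherwise there are infinitely many. The theorem does not say where these eigenvalues $-E_1\le -E_2\le\dots$ lie, and we know of no later work that does.

We answer this question. Let $N(E)$ be the number of eigenvalues below $-E$. Under the assumptions of \cite{Y}, for all but countably many $\gamma$,
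\[
N(E)=(4\pi l)^{-1}|\Omega|\,|\ln E|+o(|\ln E|),\qquad E\to0,
\]
where $|\Omega|$ is the measure of $\Omega$, and no better remainder is possible (Theorem~\ref{T1}). If the condition on $v$ at infinity holds with an arbitrarily small margin, the remainder is $O(1)$ for every $\gamma$ (Theorem~\ref{T2}). Our main result, Theorem~\ref{T3}, then gives the individual eigenvalues, with their exact numbers, in terms of an explicit unitary matrix whose size is the number of components of $\Omega$. For $\Omega=(-\lambda_1,\lambda_1)$ it reads
\begin{equation}\label{geo}
E_n=\exp\Bigl(-\frac{l}{\lambda_1}\Bigl[2\pi\bigl(n-N_0-\tfrac14\bigr)+\chi(\lambda_1)-\psi(\lambda_1)\Bigr]\Bigr)\bigl(1+O(e^{-cn})\bigr),
\end{equation}
with explicit phases $\chi$ and $\psi$. Thus Yafaev's number $N_0$ survives in the infinite case as a shift of the index. The exceptional values of $l$, for which the negative spectrum is infinite for all $\gamma\ne0$, are included. Theorem~\ref{T3} omits a discrete set of $\gamma$, for which we obtain only the bounded remainder. For the cosine and sine transforms no case of infinite spectrum is omitted.

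Logarithmic asymptotics are well known for Schr\"odinger operators with inverse square tails \cite{KS} and for the Efimov effect \cite{S}, and the leading term above is of the type found in \cite{S}. For a geometric law in a solvable three-body model see \cite{FFT}. Principal value integrals similar to $\psi$ occur in the asymptotics of individual eigenvalues of Toeplitz matrices \cite{BBGM}.

We regard the Birman--Schwinger operator as a Hankel operator in the Hardy space of a strip. In Section 2 we express its determinant through that of a second Hankel operator. The two symbols are related like the right and left reflection coefficients of scattering theory. The identity is an analogue of the Geronimo--Case--Borodin--Okounkov formula \cite{GC,BO}; see \cite{BE} for Toeplitz plus Hankel versions and \cite{Bo} for related asymptotics of Hankel determinants. For our purpose it is essential that it holds for the {\it principal} branches of the logarithms, since this allows us to count eigenvalues exactly. In Section 3 we show that the second operator is exponentially close to one of finite rank, and deduce the theorems. Section 4 treats the operators in $L_2(\R^d)$.

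\section{An identity for Hankel determinants}

{\bf 1.}
Let $A$ be a trace class operator without eigenvalues in $(-\infty,-1]$. Put
\begin{equation}\label{Ddef}
\D(A)=\sum_j\log(1+\alpha_j)=\int_0^1\Tr\bigl(A(I+tA)^{-1}\bigr)dt,
\end{equation}
where $\alpha_j$ are the eigenvalues and $\log$ is the principal branch. This function is analytic in $A$, and, with $\|\cdot\|_1$ the trace norm,
\begin{equation}\label{Dlip}
|\D(A)-\D(A')|\le\|A-A'\|_1\max_{0\le t\le1}\|(I+tA)^{-1}\|\,\|(I+tA')^{-1}\|.
\end{equation}

In $L_2$ on the unit circle, let $P$ be the projection onto the Hardy space and $Q=I-P$. Set $\tilde f(\zeta)=f(1/\zeta)$ and $Jf=\zeta^{-1}\tilde f$, so that $JPJ=Q$. We identify functions with multiplication operators and denote their Fourier coefficients by $f_k$. The Hankel operator $\Hk(f)=PJfP$ has the matrix $(f_{-j-k-1})_{j,k\ge0}$ and is of trace class for smooth $f$. Note that $J\Hk(f)J=QJ\tilde fQ$.

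Let $F$ be a $C^\infty$ function with $\tilde F=\bar F$; then $JF$ is self-adjoint. For $\Im z>0$ the function $s=1-z^2|F|^2$ omits $(-\infty,0]$. Define $a$ and $G$ by
\[
\log a=\tfrac12(\log s)_0+\sum_{k\ge1}(\log s)_k\zeta^k,\qquad G=-z\tilde Fa/\tilde a .
\]
Since $\tilde s=s$, we have $s=a\tilde a$.

\begin{theorem}\label{Id}
For $\Im z>0$ the operator $\Hk(G)$ has no eigenvalues in $(-\infty,-1]$, and $\D(z\Hk(F))=Z+\D(\Hk(G))$, where
\[
Z=\frac14\log\frac{1+zF(1)}{1-zF(1)}-\frac14\log\frac{1+zF(-1)}{1-zF(-1)}
+\frac1{4\pi i}\oint\log s\,\Bigl(\frac{da}a-\frac{dF}F\Bigr).
\]
\end{theorem}

The function $F^{-1}\log s$ is smooth, so zeros of $F$ cause no difficulty.

\medskip
\pf Put $\M_\pm=I\pm zJF$. Since $(JF)^2=|F|^2$, we have $\M_\pm^{-1}=s^{-1}\M_\mp$ and $a\M_\pm^{-1}\tilde a=I\pm J\tilde G$. The operators $Qa=QaQ$ and $\tilde aQ=Q\tilde aQ$ are invertible on the range of $Q$, and
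\[
Q(I+tJ\tilde G)Q=Qa\cdot Q\Bigl(\frac{1+t}2\M_+^{-1}+\frac{1-t}2\M_-^{-1}\Bigr)Q\cdot\tilde aQ .
\]
Both operators $z\M_\pm^{-1}=(z^{-1}\pm JF)^{-1}$ have positive definite imaginary parts. Hence the middle factor is invertible for $0\le t\le1$. This proves the first assertion.

Both sides of the identity tend to zero as $z\to0$, so it suffices to compare derivatives. A dot denotes $z\,d/dz$. Put $\M=\M_+$ and $\LL=I+J\tilde G$. Let $X$ and $Y$ be the inverses of $P\M P$ and $Q\LL Q$ on the ranges of $P$ and $Q$, extended by zero. The inverse of $Q\M^{-1}Q$ is $\tilde aYa$, so block inversion gives $X=\M^{-1}-\M^{-1}\tilde aYa\M^{-1}$. Therefore
\begin{equation}\label{d1}
\dot\D(z\Hk(F))=\Tr(P-X)=\Tr W+\Tr\bigl((Y-Q)a\M^{-2}\tilde a\bigr),
\end{equation}
where $W=P-\M^{-1}+\M^{-1}\tilde aQa\M^{-1}$.

On the other hand, $\dot\D(\Hk(G))=\Tr\Hk(\dot G)+\Tr((Y-Q)\dot\LL)$. With $g=\dot a/a$,
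\[
\dot G=(1+g-\tilde g)G,\qquad \dot\LL=g\LL+\LL\tilde g-\LL+a\M^{-2}\tilde a .
\]
We have $Qg=QgQ$, $\tilde gQ=Q\tilde gQ$ and $(Y-Q)\LL Q=Q\LL(Y-Q)=-QJ\tilde GQ$. So the first three terms of $\dot\LL$ contribute $-\Tr\Hk(gG)$, $-\Tr\Hk(gG)$ and $\Tr\Hk(G)$. The fourth gives the last term of (\ref{d1}). Moreover $2-g-\tilde g=2/s$ and $G/s=-\tilde q$, where $q=zF/a^2$. Thus
\begin{equation}\label{d2}
\dot\D(z\Hk(F))-\dot\D(\Hk(G))=\Tr W+2\Tr\Hk(\tilde q).
\end{equation}

Put $h=zF/a$. Then $\M^{-1}\tilde a=a^{-1}-Jh$ and $a\M^{-1}=\tilde a^{-1}-Jh$, whence $W=W_0+JW_1$ with
\[
W_0=P-a^{-1}P\tilde a^{-1}+\tilde hPh,\qquad W_1=hP\tilde a^{-1}-\tilde a^{-1}Ph .
\]
Each of these has the form $\sum f_iPg_i$ with $\sum f_ig_i=0$. Hence it has the smooth kernel $\sum f_i(\zeta)g_i(\zeta')/(2\pi i(\zeta'-\zeta))$ with respect to $d\zeta'$. Integrating over the diagonal and using $d\tilde a/\tilde a=ds/s-da/a$, we get
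\[
\Tr W_0=\frac1{2\pi i}\oint\Bigl(\frac{d\tilde a}{s\tilde a}+\tilde h\,dh\Bigr)
=\frac1{2\pi i}\oint\frac{1-s}s\Bigl(\frac{dF}F-2\frac{da}a\Bigr).
\]
This is the derivative of the integral term of $Z$, because $\dot s/s=-2(1-s)/s$ and $(2\pi i)^{-1}\oint\log s\,da/a=\sum_{k\ge1}k(\log s)_k^2$. Similarly,
\[
\Tr JW_1=\frac1{2\pi i}\oint\frac{\tilde q-q}{\zeta^2-1}\,d\zeta=\sum_{k\ge0}(q_{-2k-1}-q_{2k+1}).
\]
Adding $2\Tr\Hk(\tilde q)=2\sum_{k\ge0}q_{2k+1}$, we obtain $(q(1)-q(-1))/2$. Since $q=zF/(1-z^2F^2)$ at $\zeta=\pm1$, this is the derivative of the first two terms of $Z$. So (\ref{d2}) equals $\dot Z$.\epf

{\bf 2.}
We transfer this result to the strip $0<\Re w<l$. Put
\[
\kappa=\pi/(2l),\qquad\omega(t)=(1+e^{-2lt})^{-1/2},\qquad U(w)=\int_{\R}u(t)e^{-wt}dt .
\]
For a bounded function $F$ on $i\R$, define operators in $L_2(\R)$ by
\[
(B_Fu,u)=\frac1{2\pi i}\int_{i\R}F(w)U(w)\overline{U(\bar w)}\,dw,\qquad A(F)=\omega B_F\omega .
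\]
By the Paley--Wiener theorem, the map $y\mapsto U$, where $u=\omega y$, is unitary from $L_2(\R)$ onto the Hardy space of the strip with the boundary measure $|dw|/2\pi$. The function $\zeta=\tan\kappa(l/2-w)$ maps the strip onto the disc, commutes with complex conjugation and sends $0,l$ to $1,-1$. It takes the upward imaginary axis to the right semicircle, run clockwise. The unitary substitution $U=f(\zeta)(-d\zeta/dw)^{1/2}$ therefore turns $A(F)$ into $\Hk(F)$, where $F$ is extended by zero to the left semicircle. This extension is smooth if $F$ and its derivatives decay faster than any exponential.

Assume this decay, and let $F(-w)=\overline{F(w)}$ on $i\R$. Then $G(w)=-zF(-w)a(w)^2/s(w)$, and
\begin{equation}\label{a}
\log a(w)=\frac\kappa{4\pi i}\int_{i\R}\log s(\xi)\bigl(\cot\kappa(w-\xi)+\cot\kappa(w+\xi)\bigr)d\xi .
\end{equation}
Indeed, the right-hand side is bounded and analytic in the strip, and the sum of its boundary values at $w$ and $\bar w$ equals $\log s$ for $\Re w=0$ and zero for $\Re w=l$.

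Below, functions on $i\R$ are also regarded as functions of $\lambda$, where $w=i\lambda$. For even $f$ put
\[
(\K f)(\lambda)=\frac1{2l}\,{\rm v.p.}\!\int_\R f(\mu)\coth\kappa(\lambda-\mu)\,d\mu ,
\]
with the principal value taken at $\mu=\lambda$ and at infinity. The function $\K f$ is odd. For bounded $\lambda$, the kernel symmetrized in $\mu$ decays exponentially. By (\ref{a}),
\begin{equation}\label{aK}
a^2/s=\exp(-i\K\log s)\quad\mbox{on } i\R .
\end{equation}

\begin{corollary}\label{Cor}
The function $\nu(z)=-\pi^{-1}\Im\D(zA(F))$ equals $\nu_1+\nu_2+\nu_3+\nu_4$, where
\begin{align*}
\nu_1&=-\frac1{4\pi}\arg\frac{1+zF(0)}{1-zF(0)},&
\nu_2&=-\frac1{4\pi^2}\int_\R\arg s\;d\arg F,\\
\nu_3&=\frac1{4\pi^2}\int_\R(\K\ln|s|)\;d\arg s,&
\nu_4&=-\frac1\pi\Im\D(A(G)).
\end{align*}
\end{corollary}
\pf Since $s$ and $|F|$ are even, (\ref{aK}) shows that the integral term of $Z$ equals
\[
\frac1{4\pi}\int\log s\;d\arg F-\frac1{8\pi}\int(\K\log s)\,d\log s .
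\]
Take imaginary parts and use the symmetry of the real bilinear form $\int(\K f)\,dg$.\epf

Finally, let $\Pi_w$ be the rank one operator with kernel $e_w(t)e_w(t')$, where $e_w=\omega e^{-wt}$. Its form is $U(w)\overline{U(\bar w)}$, and
\begin{equation}\label{ew}
\int_\R e_we_{w'}\,dt=\frac\kappa{\sin\kappa(w+w')},\qquad\|\Pi_w\|_1=\frac\kappa{\sin(2\kappa\Re w)} .
\end{equation}
Suppose that a symbol $f$ extends meromorphically to $0<\Re w\le\delta<l$, decays rapidly there and has no poles on the boundary lines. Shifting the contour gives
\begin{equation}\label{shift}
A(f)=\frac1{2\pi i}\int_{\Re w=\delta}f(w)\Pi_w\,dw-\sum{\rm Res}\,\bigl(f(w)\Pi_w\bigr).
\end{equation}
A pole of order $k$ contributes an operator of rank at most $k$.

\section{The Friedrichs model}

{\bf 1.}
Our first assumption combines Assumptions 3.3 and 3.5 of \cite{Y}.

\begin{assumption}\label{A1}
The function $v$ is real and locally bounded on $(0,\infty)$. As $t\to0$,
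\[
v(t)=\sum_kv_kt^{r_k}+O(t^r),\qquad r>l-1/2,
\]
where the sum is finite, $v_k\ne0$ and the numbers $r_k\in(-1/2,r)$ are distinct. The integral
\begin{equation}\label{tail}
\int_1^\infty v(t)t^{-1/2-l-i\lambda}dt
\end{equation}
converges uniformly in $\lambda\in\R$.
\end{assumption}

\begin{assumption}\label{A2}
In addition, $(\ref{tail})$ converges uniformly when $l$ is replaced by some $l_0<l$.
\end{assumption}

Under Assumption~\ref{A1} the form of $V$ is compact relative to $H_0$ \cite[Lemma 3.4]{Y}, and $H_\gamma$ is defined as a form sum. Put $\mu_k=l-r_k-1/2$ and
\[
R(w)=\int_0^1\Bigl(v-\sum_kv_kt^{r_k}\Bigr)t^{w-l-1/2}dt+\sum_k\frac{v_k}{w-\mu_k}+\int_1^\infty v\,t^{w-l-1/2}dt .
\]
The function $\beta(\lambda)=R(-i\lambda)$ is the function $\beta_l$ of \cite{Y}. Let $v_*=v_k$ if $\mu_k=0$ for some $k$, and $v_*=0$ otherwise. If $v_*\neq0$, we set $|\beta(0)|=\infty$. By the Riemann--Lebesgue lemma $\beta\to0$ at infinity, so the set (\ref{Om}) is open, bounded and symmetric. Under Assumption~\ref{A2}, integration by parts shows that the last integral converges uniformly in a strip around $i\R$. So $R-v_*/w$ is analytic in such a strip and tends to zero at infinity there.

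Let $N_0$ be the number of $k$ with $\mu_k>0$ and $\gamma v_k<0$. Throughout, $\gamma\ne0$ and $E=e^{-2lL}$.

\begin{theorem}\label{T1}
$1^0$ Under Assumption~$\ref{A1}$, all limit points of $4\pi l\,N(E)/|\ln E|$ as $E\to0$ lie between $|\Omega|$ and $|\Omega|+|\{|\gamma\beta|=1\}|$. In particular, the limit is $|\Omega|$ for all but countably many $\gamma$.

$2^0$ Let $\varrho(E)>0$ tend to zero as $E\to0$, and let $\gamma=1$. There exists $v$ satisfying Assumption~$\ref{A1}$ such that $|\{|\beta|=1\}|=0$ and $4\pi l\,N(E)/|\ln E|\le|\Omega|-\varrho(E)$ along a sequence $E\to0$.
\end{theorem}

\begin{theorem}\label{T2}
Under Assumption~$\ref{A2}$,
\[
N(E)=(4\pi l)^{-1}|\Omega|\,|\ln E|+O(1),\qquad E\to0,
\]
for every $\gamma$, uniformly on compact subsets of $\R\setminus\{0\}$.
\end{theorem}

Let Assumption~\ref{A2} hold. We call $\gamma$ {\it regular} if all real zeros of $1-|\gamma\beta|^2$ are simple. By analyticity, the other values form a discrete set. Let $\gamma$ be regular and $\Omega\ne\emptyset$. Denote by $\lambda_1,\dots,\lambda_m$ the right ends of the components of $\Omega$, so that $-\lambda_1,\dots,-\lambda_m$ are the left ends. Set
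\begin{equation}\label{ph}
\begin{split}
\chi(\lambda)&=\arg(\gamma\beta(\lambda))+4\sum_{\mu_k>0}\arctan(\cot\kappa\mu_k\,\tanh\kappa\lambda),\\
\psi(\lambda)&=\frac1{2l}\,{\rm v.p.}\!\int_\R\ln\bigl|1-|\gamma\beta(\mu)|^2\bigr|\coth\kappa(\lambda-\mu)\,d\mu .
\end{split}
\end{equation}
The argument is chosen continuous and odd on $\bar\Omega\setminus\{0\}$. If $0\in\Omega$, we require its limit as $\lambda\to+0$ to lie in $[-\pi,\pi)$. Put
\[
\theta_j=2L\lambda_j-\chi(\lambda_j)+\psi(\lambda_j),\qquad
d_j=\frac{\prod_k\sinh\kappa(\lambda_j+\lambda_k)}{\prod_{k\ne j}\sinh\kappa(\lambda_j-\lambda_k)} .
\]
Here $d_j>0$, since equally many left and right ends exceed $\lambda_j$. Define the $m\times m$ matrices
\[
\Cm_{jk}=\frac{\sqrt{d_jd_k}}{\sinh\kappa(\lambda_j+\lambda_k)},\qquad S(E)=i\,{\rm diag}(e^{i\theta_j})\,\Cm .
\]

\begin{lemma}\label{LS}
The matrix $\Cm$ is orthogonal, so $S$ is unitary. As $L$ increases, all eigenvalues of $S$ rotate counterclockwise, with speeds bounded above and below by positive constants.
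\end{lemma}
\pf The function $\Phi(\lambda)=\prod_k\sinh\kappa(\lambda+\lambda_k)/\sinh\kappa(\lambda-\lambda_k)$ has residue $d_j/\kappa$ at $\lambda_j$. Since $\Phi(-\lambda)=1/\Phi(\lambda)$, we have $\Phi'(-\lambda_j)=-\kappa/d_j$. The function
\[
\frac{\Phi(\lambda)}{\sinh\kappa(\lambda+\lambda_j)\,\sinh\kappa(\lambda+\lambda_k)}
\]
has period $i\pi/\kappa$ and decays as $\Re\lambda\to\pm\infty$. So its residues in a period strip sum to zero, which means that $(\Cm^2)_{jk}=\delta_{jk}$.

Let $\Lambda={\rm diag}(\lambda_j)$; then $dS/dL=2i\Lambda S$. Take an analytic branch $Sx=e^{i\varphi}x$ with $\|x\|=1$. Since $|(\Cm x)_j|=|x_j|$,
\[
d\varphi/dL=2(\Lambda x,x)=((\Lambda+\Cm\Lambda\Cm)x,x).
\]
Put $X=e^{2\kappa\Lambda}$ and $Y=\Cm X^{-1}\Cm$. The entries of $(X-Y)\Cm$ are $2\sqrt{d_jd_k}\,e^{\kappa(\lambda_j-\lambda_k)}$. So the symmetric matrix $X-Y$ is a multiple of the projection onto $p=(\sqrt{d_j}\,e^{\kappa\lambda_j})_j$. The multiple is positive, because $\Tr(X-Y)=2\kappa\int_\Omega e^{2\kappa\lambda}d\lambda$. Now
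\[
2\kappa(\Lambda+\Cm\Lambda\Cm)=\ln X-\ln Y=\int_0^\infty\bigl((Y+t)^{-1}-(X+t)^{-1}\bigr)dt .
\]
The integrand is a positive multiple of the projection onto $(X+t)^{-1}p$. These vectors span $\mathbb C^m$, so $\Lambda+\Cm\Lambda\Cm$ is positive definite.\epf

Write the eigenvalues of $S(E)$ as $e^{i\varphi_j}$ with $0<\varphi_j\le2\pi$. Let $\iota=1$ if $0\in\Omega$ and $\iota=0$ otherwise, and put
\begin{equation}\label{NN}
{\cal N}(E)=N_0-\frac\iota4+\frac1{2\pi}\sum_{j=1}^m(\theta_j+\pi-\varphi_j).
\end{equation}
Since $\det\Cm=\pm1$, the number $4{\cal N}$ is an integer. By Lemma~\ref{LS}, ${\cal N}$ is a nondecreasing step function of $L$ with jumps $\dim{\rm Ker}(I-S)$. Thus the numbers
\[
{\cal E}_n=\sup\{E:\ {\cal N}(E)\ge n\}
\]
enumerate the roots of the equation $\det(I-S(E))=0$. We can now state the main result.

\begin{theorem}\label{T3}
Let Assumption~$\ref{A2}$ hold, let $\gamma$ be regular and $\Omega\ne\emptyset$. There is $c>0$ such that $N(E)={\cal N}(E)$ for all small $E$ with ${\rm dist}(1,{\rm spec}\,S(E))\ge E^c$, and
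\[
E_n={\cal E}_n\bigl(1+O(e^{-cn})\bigr),\qquad n\to\infty .
\]
If $m=1$, this is formula $(\ref{geo})$.
\end{theorem}

{\bf 2.}
We prove Theorems~\ref{T2} and \ref{T3} together. Changing the sign of $v$ if necessary, we take $\gamma>0$. We let $\gamma$ range over a small neighbourhood of a fixed $\gamma_0>0$, and all bounds are uniform there. In statements on regular values, $\gamma=\gamma_0$. Fix a small $\varepsilon>0$ and put
\[
\tau=e^{-\varepsilon L},\qquad\eta=\tau^{10},\qquad z_\pm=\gamma\pm\tau^{1/2}+i\eta .
\]
Exponents $C$ in bounds $\tau^{-C}$ do not depend on $\varepsilon$. Define
\[
R^\circ=R-\frac{v_*}w+\frac{v_*}{w+\tau},\qquad
\Theta(w)=\prod_{\mu_k>0}\frac{\sin\kappa(\mu_k-w)}{\sin\kappa(\mu_k+w)},
\]
\[
R_\tau=R^\circ\Theta^2e^{\tau^3w^2},\qquad F=R_\tau e^{2Lw}.
\]
Here $\Theta$ is the Blaschke product of the strip with zeros $\mu_k\in(0,l)$. Corollary~\ref{Cor} applies to $F$; let $\nu(z)$ be the corresponding function.

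\begin{lemma}\label{Red}
As $L\to\infty$,
$\ \nu(z_-)-o(1)\le N(E)-N_0\le\nu(z_+)+o(1)$.
\end{lemma}
\pf (a) Substitute $x=e^{t-L}$ and $x^{l+1/2}f(x)=u(t)=\omega(t)y(t)$. The form of $H_\gamma+E$ becomes
\begin{equation}\label{form}
\|y\|^2+\gamma\bigl(A(R^\circ e^{2Lw})y,y\bigr)+\gamma\sum_{\mu_k>0}v_ke^{2L\mu_k}|U(\mu_k)|^2+O(\tau L^2)\|y\|^2 .
\end{equation}
For $v_*=0$ this is, with no error term, the Mellin representation established in the proof of \cite[Theorem 3.8]{Y}. For $v_*\ne0$ we apply that representation after subtracting $v_*t^{l-1/2}(1-t^\tau)$ from $v$ on $(0,1)$. The subtracted part has a kernel bounded by $|v_*|\tau\,\omega(t)\omega(t')(2L-t-t')_+$, whose Hilbert--Schmidt norm is $O(\tau L^2)$.

The number $N(E)$ is the number of negative squares of (\ref{form}). Write $U=\Theta U_1+U_2$, where $U_2$ is orthogonal to all multiples of $\Theta$. The values $U(\mu_k)$ are coordinates for $U_2$. Since $|R^\circ|\le C/\tau$ on $i\R$, replacing $U$ by $\Theta U_1$ in the first two terms of (\ref{form}) changes them by at most
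\[
\tau\|U_1\|^2+C\tau^{-3}\sum|U(\mu_k)|^2 .
\]
For small $\varepsilon$ we have $\tau^{-3}=o(e^{2L\mu_k})$. Hence $N(E)-N_0$ lies between the numbers of negative eigenvalues of $(1\pm C\tau L^2)I+\gamma A_0$, where
\[
A_h=A(R^\circ\Theta^2e^{2Lw+hw^2}),\qquad h\ge0 .
\]

(b) The symbol of $A_0$ tends to zero at infinity. So the operators $A_h$ are compact, norm continuous for $h\ge0$ and analytic for $h>0$. Let $A_hy=\alpha y$ with $\|y\|=1$ and $\alpha\le-1/(2\gamma)$. Split the symbol as $F_1+F_2$, where $F_1$ is supported in a fixed interval and $|F_2|\le1/(8\gamma)$.

The operator $B_{F_2}$ anticommutes with $d/dt$, and $|\omega'|\le l$. So $A(F_2)$ has norm at most $1/(4\gamma)$ in the Sobolev space $H^1$ normed by $\|y\|+c\|y'\|$, with $c$ small. Also $\|A(F_1)y\|_{H^1}\le C/\tau$. From $y=(\alpha-A(F_2))^{-1}A(F_1)y$ we get $\|y\|_{H^1}\le C/\tau$. Since $\lambda^2|R^\circ(i\lambda)|\le C(1+\lambda^2)$, first order perturbation theory gives $|d\alpha/dh|\le C\tau^{-2}$.

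Thus these eigenvalues move by $O(\tau)$ as $h$ runs from $0$ to $\tau^3$. Consequently $N(E)-N_0$ lies between the numbers $n_\pm$ of negative eigenvalues of $I+(\gamma\pm\tau^{1/2}/2)A(F)$.

(c) By (\ref{shift}) with $\delta=1/L$, we have $\|A(F)\|_1\le CL\tau^{-3/2}$. An eigenvalue $\alpha$ of $A(F)$ contributes $-\pi^{-1}\arg(1+z\alpha)$ to $\nu(z)$, where $z=x+i\eta$. This number belongs to $[0,1]$ if $\alpha<0$. For every $\alpha$ it differs from the indicator of the condition $1+x\alpha<0$ by at most $\eta|\alpha|/|1+x\alpha|$. Summing over $\alpha$, we find that $n_+-\nu(z_+)$ and $\nu(z_-)-n_-$ do not exceed $C\eta\tau^{-1/2}\|A(F)\|_1=o(1)$.\epf

{\bf 3.}
Now let $z=z_\pm$. We compare
\[
s(w)=1-z^2R_\tau(w)R_\tau(-w)\quad\mbox{with}\quad s_\gamma(w)=1-\gamma^2R(w)R(-w).
\]
Note that $\Theta(w)\Theta(-w)=1$ and $s_\gamma(i\lambda)=1-|\gamma\beta(\lambda)|^2$. Let $2M$ be the number of zeros of $s_{\gamma_0}$ on $i\R$, with multiplicities. Choose $\delta\in(0,l/4)$ so that, for $|\Re w|\le2\delta$, the function $R-v_*/w$ is analytic and tends to zero at infinity, and $s_{\gamma_0}$ has no further zeros.

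For large $L$, Rouch\'e's theorem gives the following description of $s$ in the strip $|\Re w|\le\delta$. It has exactly $2M$ zeros, all close to those of $s_{\gamma_0}$. Near them, $s$ is the product of the corresponding linear factors and an analytic function which is uniformly bounded together with its inverse. If $v_*\ne0$, the same is true of $1/s$ near $w=0$, with the factors $\tau\pm w$. Elsewhere $s$ and $1/s$ are uniformly bounded. Since $s$ is even and does not vanish on $i\R$, exactly $M$ zeros $w_j$ have $\Re w_j>0$. On $i\R$ we have
\begin{equation}\label{cr}
|R_\tau|^2+|R_\tau R_\tau'|\le C\tau^{-3}e^{-\tau^3\lambda^2},\qquad|\Im s|\le C\eta|R_\tau|^2,\qquad|s|\ge c\eta .
\end{equation}

\begin{lemma}\label{L123}
We have $\nu_1+\nu_2+\nu_3=L|\Omega|/2\pi+O(1)$. If $\gamma$ is regular, then
\[
\nu_1+\nu_2+\nu_3=\frac1{2\pi}\sum_j\theta_j-\frac\iota4+o(1).
\]
\end{lemma}
\pf The set where $|s_\gamma(i\lambda)|\le\tau^{1/4}$ has measure $O(\tau^c)$, as one sees by factoring out the zeros. On this set $d\arg F/d\lambda=O(L)$. Outside it, $\Re s$ has the sign of $s_\gamma$ and $|\Re s|\ge\tau^{1/4}/2$, so that $|\arg s+\pi1_\Omega|\le C\eta\tau^{-1/4}|R_\tau|^2$. By (\ref{cr}),
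\begin{equation}\label{args}
\int_\R|\arg s+\pi1_\Omega|\,d\lambda=o(1),\qquad
\nu_2=\frac{L|\Omega|}{2\pi}+\frac1{4\pi}\int_\Omega d\arg R_\tau(i\lambda)+o(1).
\end{equation}
On $\Omega$ the derivative of $\arg R_\tau$ is bounded by $C+\tau/(\tau^2+\lambda^2)$. So the last integral is $O(1)$. Clearly $\nu_1=O(1)$.

Let $\Delta$ be a fixed small neighbourhood of the real zeros of $s_{\gamma_0}(i\lambda)$. Outside $\Delta$ we have $|(\arg s)'|\le C\eta|R_\tau R'_\tau|$ and $|\K\ln|s||\le C\tau^{-3}$. So this region contributes $o(1)$ to $\nu_3$. On a component of $\Delta$, let $\xi_k$ be the nearby zeros of $\lambda\mapsto s(i\lambda)$. The kernel of $\K$ differs from $1/(\pi(\lambda-\mu))$ by a smooth function. Taking the harmonic conjugate of each $\ln|\lambda-\xi_k|$, we get
\begin{equation}\label{loc}
(\K\ln|s|)(\lambda)=-\sum_k\arctan\frac{\lambda-\Re\xi_k}{|\Im\xi_k|}+\rho(\lambda),
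\end{equation}
where the functions $\rho$ are uniformly bounded and equicontinuous. The variation of $\arg s$ on $\Delta$ is bounded, again by the factorization. So $\nu_3=O(1)$, and the first assertion follows.

Let $\gamma$ be regular. Near $\pm\lambda_j$ there is a single zero $\xi$. The limit of (\ref{loc}) as $L\to\infty$ shows that $\rho(\pm\lambda_j)\to\pm\psi(\lambda_j)$ and
\begin{equation}\label{jump}
\psi(\lambda)=\pm\psi(\lambda_j)-\frac\pi2\,{\rm sgn}(\lambda\mp\lambda_j)+o(1),\qquad\lambda\to\pm\lambda_j .
\end{equation}
Here we used that the even singularity $\ln|\mu\mp\lambda_j|$ does not contribute to the principal value at its centre. Up to $o(1)$, the function $(\arg s)'$ is $\pm\pi$ times the Poisson kernel of the point $\xi$. The arctangent in (\ref{loc}) is odd about $\Re\xi$ and drops out. Hence $\nu_3\to(2\pi)^{-1}\sum\psi(\lambda_j)$.

Next, $|\Omega|=2\sum\lambda_j$. Put $\chi_0=-\pi$ if $0\in\Omega$ and $F(0)<0$, and $\chi_0=0$ otherwise. The second term of $\chi(\lambda)$ is $\arg\Theta(-i\lambda)^2$. Therefore
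\[
\frac1{4\pi}\int_\Omega d\arg R_\tau(i\lambda)=-\frac1{2\pi}\Bigl(\sum_j\chi(\lambda_j)-\chi_0\Bigr)+o(1).
\]
This also holds for $v_*\ne0$: the factor $(\tau-i\lambda)^{-1}$ then moves the argument from $\chi_0$ to $\chi_0+\pi/2$, which is the value prescribed at $\lambda=+0$. Finally, $\nu_1=-\frac14\iota\,{\rm sgn}F(0)+o(1)$, so $\nu_1+\chi_0/2\pi\to-\iota/4$ in all cases.\epf

\begin{lemma}\label{L4}
For large $L$ we have $|\nu_4|\le2M+1$. If $\gamma$ is regular and ${\rm dist}(1,{\rm spec}\,S)\ge\tau^{1/5}$, then
\[
\nu_4=\frac1{2\pi}\sum_j(\pi-\varphi_j)+o(1).
\]
\end{lemma}
\pf The symbol $G=-zR_\tau(-w)e^{-2Lw}a^2/s$ is meromorphic for $0<\Re w\le\delta$. Its only poles are the $w_j$, because a pole of $R_\tau(-w)$ at $w=\tau$ is cancelled by that of $s$.

For real $y$, the function $\cot\kappa(\delta+iy)$ has exponentially decaying real part and bounded imaginary part. The integrals of $|\ln|s||$ over unit intervals are uniformly bounded, and so is $\int|\arg s|\,d\lambda$ by (\ref{args}). Hence (\ref{a}) gives $|a|\le C$ on the line $\Re w=\delta$. By (\ref{shift}), for small $\varepsilon$,
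\begin{equation}\label{split}
A(G)=X_0+X_1,\qquad{\rm rank}\,X_0\le M,\qquad\|X_1\|_1\le C\tau^{-3/2}e^{-2\delta L}\le e^{-\delta L}.
\end{equation}
Further, $\arg s$ is bounded in $L_1\cap L_\infty$, and its derivative is $O(\tau^{-13})$ by (\ref{cr}). So $|\K\arg s|\le C|\ln\tau|$, and (\ref{aK}) yields $\|A(G)\|\le\tau^{-C}\le e^{\delta L}$.

Let $\alpha_j$ and $\sigma_j$ be the eigenvalues and singular values of $A(G)$, and let $r=e^{\delta L}$. Weyl's inequality $\prod(1+r|\alpha_j|)\le\prod(1+r\sigma_j)$ \cite[Chapter II]{GK} and (\ref{split}) give
\[
\sum_j\ln(1+r|\alpha_j|)\le M\ln(1+r^2)+1 .
\]
Since $|\arg(1+\alpha)|\le\pi\min(1,|\alpha|)\le\pi\ln(1+r|\alpha|)/\ln(1+r)$, the first assertion follows.

Let $\gamma$ be regular, so that $M=m$. For real $z$ near $\gamma$ the zeros of $s$ are imaginary, and $|\beta|'(\lambda_j)<0$. The implicit function theorem therefore shows that the zeros in the right half-plane satisfy
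\[
w_j=-i\lambda_j+O(\tau^{1/2}),\qquad\Re w_j\ge c\eta .
\]
Thus $X_0=-\sum c_j\Pi_{w_j}$, where $c_j=-zR_\tau(-w_j)e^{-2Lw_j}a(w_j)^2/s'(w_j)$.

To find $a(w_j)$, deform the contour in (\ref{a}) along fixed small semicircles, to the left of the points $-i\lambda_k$ and to the right of the points $i\lambda_k$. On this contour $\log s$ is a Lipschitz function of $(\tau,z)$ with values in $L_1$ with the weight $e^{-2\kappa|\xi|}$. If $v_*\ne0$, we use here that $\partial_\tau\ln(\tau^2+\lambda^2)$ is bounded in $L_1$. Hence, near $-i\lambda_j$, we have $a=a_\gamma+O(\tau^{1/2})$ with an analytic function $a_\gamma$. It is given by (\ref{a}) with $\log s$ replaced by $\ln|s_\gamma|-i\pi1_\Omega$. By (\ref{aK}),
\[
\frac{a_\gamma^2}{s_\gamma}(i\lambda)=e^{-i\psi(\lambda)}\prod_k\Bigl|\frac{\sinh\kappa(\lambda-\lambda_k)}{\sinh\kappa(\lambda+\lambda_k)}\Bigr| .
\]
By (\ref{jump}), this behaves like $id_je^{i\psi(\lambda_j)}/(\kappa(\lambda+\lambda_j))$ as $\lambda\to-\lambda_j$. So its residue in the variable $w$ is $-d_je^{i\psi(\lambda_j)}/\kappa$. Also $zR_\tau(-w_j)=e^{-i\chi(\lambda_j)}+O(\tau^{1/2})$. Therefore
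\[
c_j=\kappa^{-1}d_je^{i\theta_j}+O(L\tau^{1/2}).
\]

In view of (\ref{ew}), we can now factor $X_0=-T_1T_2$ through $\mathbb C^m$ so that
\[
T_2T_1=S'=S+O(L\tau^{1/2}),\qquad\|T_1\|\,\|T_2\|\le C/\eta .
\]
Since $S$ is unitary, the inverses of $I-tS$ and $I-tS'$ are $O(\tau^{-1/5})$ for $0\le t\le1$. Hence $(I+tX_0)^{-1}=I+tT_1(I-tS')^{-1}T_2$ is $O(\tau^{-C})$. By (\ref{split}) the same is true of $(I+tA(G))^{-1}$ for small $\varepsilon$. Applying (\ref{Dlip}) twice, we obtain
\[
\D(A(G))=\D(X_0)+o(1)=\D(-S')+o(1)=\D(-S)+o(1).
\]
It remains to note that $\arg(1-e^{i\varphi})=(\varphi-\pi)/2$ for $0<\varphi<2\pi$.\epf

Theorem~\ref{T2} follows from Corollary~\ref{Cor}, Lemma~\ref{Red} and the first assertions of Lemmas~\ref{L123} and \ref{L4}.

Their second assertions give $N(E)={\cal N}(E)+o(1)$ whenever ${\rm dist}(1,{\rm spec}\,S)\ge\tau^{1/5}$. Since $4N$ and $4{\cal N}$ are integers, $N={\cal N}$ for all such large $L$. By Lemma~\ref{LS}, there are such points within distance $Ce^{-\varepsilon L/5}$ on both sides of any large $L$. Both functions are monotone, so the values of $L$ at which they reach the level $n$ differ by $O(e^{-cn})$. If $m=1$, then $\iota=1$ and $S=ie^{i\theta_1}$, and ${\cal N}\ge n$ means that $\theta_1+\pi/2>2\pi(n-N_0)$. This gives (\ref{geo}) and completes the proof of Theorem~\ref{T3}.

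\medskip
{\bf 4.}
We turn to Theorem~\ref{T1}. For part $1^0$, replace $v$ by zero on $(T,\infty)$. The new kernel satisfies Assumption~\ref{A2}. Its symbol $\beta_T$ obeys $\epsilon:=|\gamma|\sup|\beta-\beta_T|\to0$ as $T\to\infty$. By the Mellin representation, the form of $\gamma V$ changes by at most $\epsilon\|x^lf\|^2$. So $N(E)$ lies between the counting functions of the new kernel with the coupling constants $\gamma/(1\pm\epsilon)$. By Theorem~\ref{T2}, the limit points in question lie between the measures of the sets $\{|\gamma\beta|>1\pm2\epsilon\}$. Now let $T\to\infty$.

For part $2^0$ we work with $b(t)=e^{(1/2-l)t}v(e^t)$, so that $\beta(\lambda)=\hat b(\lambda)=\int be^{-i\lambda t}dt$. We construct $b$ by successive perturbations. Suppose that $b\in C_0^\infty(\R_+)$ is real, $\gamma=1$ is regular and $\Omega\ne\emptyset$. Let $\lambda_1=\sup\Omega$ and $c_1=-|\beta|'(\lambda_1)>0$. Choose $\phi\in C_0^\infty$ with $\|\phi\|_{L_1}=1/2$ such that $|\hat\phi(x)|$ is strictly increasing for $|x|\le1/(2c_1)$. For instance, take $e^{it/c_1}$ times a narrow even nonnegative function. Put
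\[
b_T(t)=b(t)+\phi_\epsilon(t-T),\qquad\phi_\epsilon(t)=2\epsilon^2\Re\bigl(\phi(\epsilon t)e^{i\lambda_1t}\bigr).
\]
Then $\|\phi_\epsilon\|_{L_1}\le\epsilon$ and $\hat\phi_\epsilon(\lambda_1+\epsilon x)=\epsilon\hat\phi(x)+o(\epsilon)$ for bounded $x$. Away from $\pm\lambda_1$ we have $\hat\phi_\epsilon=o(\epsilon)$.

As $T\to\infty$, the phase $\lambda T$ becomes equidistributed. So the lower limit of $|\{|\hat b_T|>1\}|$ is at least $|\Omega|+2\epsilon I_0+o(\epsilon)$, where
\[
I_0=\int_\R\Bigl(\frac1{2\pi}\bigl|\{\vartheta\in(0,2\pi):|\hat\phi(x)|\cos\vartheta>c_1x\}\bigr|-1_{x<0}\Bigr)dx .
\]
Pairing $x$ with $-x$ shows that $I_0>0$.

Fix a small $\epsilon$. Choose $E<\epsilon$ so small that $\varrho(E)<\epsilon^2$ and that the counting function $N'$ of $b$ with the coupling constant $(1-6\epsilon^2)^{-1}$ satisfies
\[
4\pi l\,N'(E)/|\ln E|\le|\Omega|+C\epsilon^2 .
\]
This is possible, with $C$ independent of $\epsilon$, by Theorem~\ref{T2} and regularity.

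For this $E$, let $A=A(Re^{2Lw})$ and $A+X_T$ be the operators corresponding to $b$ and $b_T$. Then $\|X_T\|\le\epsilon$, and $X_T\to0$ weakly as $T\to\infty$. The spectral projection $\Pi$ of $A$ for $(-\infty,-1/2)$ has finite rank, so $\|\Pi X_T\Pi\|\le\epsilon^2$ for large $T$. The off-diagonal part of $X_T$ is bounded below by $-4\epsilon^2\Pi-\frac14(I-\Pi)$. Hence
\[
I+A+X_T-\epsilon^2I\ge\Pi\bigl((1-6\epsilon^2)I+A\bigr)\Pi .
\]
So $N(E)\le N'(E)$ for every kernel within $L_1$-distance $\epsilon^2$ of $b_T$.

Fix a large $T$ and multiply $b_T$ by a constant very close to $1$, so that $\gamma=1$ is again regular. For all kernels in a small closed $L_1$-ball around the result, the set (\ref{Om}) has measure at least $|\Omega|+\epsilon I_0$, and $|\{|\beta|=1\}|<\epsilon$. If $\epsilon I_0>(C+1)\epsilon^2$, all of them satisfy the required inequality at the point $E$. Repeat this step with nested balls, $\epsilon\to0$ and $T\to\infty$. The limit is smooth, integrable and supported in $\R_+$, so it satisfies Assumption~\ref{A1}. This proves Theorem~\ref{T1}.

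\section{Examples}

{\bf 1.}
Let $v(t)=t^{1/2}J_{p-1}(t)$, where $J_{p-1}$ is the Bessel function and $p>0$. Then $\mu_k=l-p-2k$ and ${\rm sgn}\,v_k=(-1)^k$ for $k=0,1,\dots$. At infinity $v(t)=(2/\pi)^{1/2}\cos(t-{\rm const})+O(1/t)$. By van der Corput's lemma, the integrals of $e^{\pm it}t^{-i\lambda}$ over subintervals of $[T,2T]$ are $O(T^{1/2})$ uniformly in $\lambda$. So Assumption~\ref{A2} holds for every $l>0$. As in \cite[Section 4]{Y},
\begin{equation}\label{beta}
\beta(\lambda)=2^{-l-i\lambda}\,\frac{\Gamma((p-l-i\lambda)/2)}{\Gamma((p+l+i\lambda)/2)} .
\end{equation}
The product formula for the $\Gamma$-function gives
\[
\frac{d\ln|\beta|}{d\lambda}=\lambda\sum_{k=0}^\infty\Bigl(\frac1{(p+l+2k)^2+\lambda^2}-\frac1{(p-l+2k)^2+\lambda^2}\Bigr).
\]
Every term of the sum is negative. Put
\[
\sigma(p)=|\beta(0)|^{-1}=2^l\,\bigl|\Gamma((p+l)/2)/\Gamma((p-l)/2)\bigr| ,
\]
which vanishes for $l-p=0,2,4,\dots$. We conclude that every $\gamma$ with $|\gamma|>\sigma(p)$ is regular and has $m=1$. Denote by $\lambda_1(p)$ the positive root of the equation $|\gamma\beta|=1$.

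\medskip
{\bf 2.}
Let ${\bf H}^{(c)}_\gamma$ and ${\bf H}^{(s)}_\gamma$ be the operators $|x|^{2l}+\gamma{\bf V}$ in $L_2(\R^d)$, where ${\bf V}$ has the kernel $(2\pi)^{-d/2}\cos\langle x,y\rangle$ or $(2\pi)^{-d/2}\sin\langle x,y\rangle$. Let $\mathfrak h_j$ be the space of spherical functions of order $j$; for $d=1$ only $j=0,1$ occur. On the corresponding subspace of $L_2(\R^d)$, the Fourier transform acts as $(-i)^j$ times the operator $V$ above with $p=j+d/2$.

Thus ${\bf H}^{(c)}_\gamma$ for even $j$, and ${\bf H}^{(s)}_\gamma$ for odd $j$, reduce to $\dim\mathfrak h_j$ copies of $H_{\gamma_j}$, where $\gamma_j=(-1)^{[j/2]}\gamma$. For the other parity the perturbation vanishes. The number $N_0$ for $H_{\gamma_j}$ is
\[
N_0^{(j)}=\#\{k\ge0:\ j+d/2+2k<l,\ (-1)^k\gamma_j<0\}.
\]
This is the count given by Theorem 3.8 of \cite{Y}. It differs from the one printed in Proposition 4.1 there, since only every second $k$ contributes.

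Finally, $\sigma(p)\to\infty$ as $p\to\infty$, and $N_0^{(j)}=0$ for large $j$. Theorem~\ref{T3}, together with Yafaev's theorem in the finite case, gives the following result.

\begin{theorem}\label{T4}
Let $d\ge1$, $l>0$ and $\gamma\neq0$ be arbitrary. The negative spectrum of ${\bf H}^{(c)}_\gamma$ $($of ${\bf H}^{(s)}_\gamma)$ is the union over even $($odd$)$ $j$ of sequences $-E^{(j)}_1\le-E^{(j)}_2\le\dots$, each repeated $\dim\mathfrak h_j$ times. Only finitely many of them are nonempty.

If $|\gamma|\le\sigma(j+d/2)$, the $j$-th sequence has $N_0^{(j)}$ terms. Otherwise it is infinite and satisfies $(\ref{geo})$, where $\lambda_1=\lambda_1(j+d/2)$, $N_0=N_0^{(j)}$, and the phases $(\ref{ph})$ are computed from $(\ref{beta})$ with the coupling constant $\gamma_j$. In particular, the number of eigenvalues below $-E$ equals
\[
\frac{|\ln E|}{2\pi l}\sum_j\lambda_1(j+d/2)\dim\mathfrak h_j+O(1),
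\]
where the sum runs over the infinite sequences.
\end{theorem}

{\bf 3.}
For $l=1$ the constant can be written in closed form. Let $r=j+d/2-1>0$ and $|\gamma|>r$. Then $N_0=0$, $|\beta(\lambda)|^{-2}=r^2+\lambda^2$ and $\lambda_1=(\gamma^2-r^2)^{1/2}$. The function
\[
a_r(w)=2^{1-w}\,\Gamma(1+(r-w)/2)/\Gamma((r+w)/2)
\]
satisfies $a_r(w)a_r(-w)=r^2-w^2$ and $a_r(w)a_r(2-w)=1$. So $a_{i\lambda_1}a_{-i\lambda_1}a_r^{-2}$ is the outer function in the strip, positive on $(0,1)$, with modulus $|s_\gamma|$ on the left boundary and $1$ on the right. Its argument at $w=i\lambda_1+0$ is $-\psi(\lambda_1)$. With $\zeta=(r+i\lambda_1)/2$, formula (\ref{geo}) becomes
\[
E_n^{(j)}=2\exp\Bigl(-\frac1{\lambda_1}\Bigl[2\pi n+\chi_0+\arg\frac{\Gamma(\zeta)\Gamma(1+\zeta)}{\Gamma(1+i\lambda_1)^2}\Bigr]\Bigr)\bigl(1+O(e^{-cn})\bigr).
\]
Here $\chi_0=0$ for $\gamma_j>0$ and $\chi_0=-\pi$ for $\gamma_j<0$. The argument is continuous in $\lambda_1$ and vanishes at $\lambda_1=0$.

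\end{document}
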